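\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\def\RR{{\mathbb R}}
\def\MM{{\mathbb M}}
\def\A{{\mathcal A}}
\def\P{{\mathcal P}}
\def\F{{\mathcal F}}
\def\Q{{\mathcal Q}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\def\diam{{\rm diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The nonlinear membrane energy under injectivity]{The nonlinear membrane energy with subquadratic growth: variational derivation under the constraint ``$u$ is injective''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anza Hafsa and Mandallena derived the nonlinear membrane energy under the local constraint ``$\det\nabla u>0$''. We derive it under global injectivity, for frame-indifferent energies with growth exponent $1<p<2$. The limit is the usual relaxed energy on weak limits of embedded surfaces, and $+\infty$ elsewhere. These weak limits may have holes and may overlap themselves. The main step is to show that they are nevertheless strong limits of piecewise linear embeddings. For $p=2$ both statements are false.
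\end{abstract}

\maketitle

\section{Introduction}

A thin film occupies at rest the cylinder
$$
\Sigma_\eps:=\Sigma\times\left]-{\eps\over2},{\eps\over2}\right[,
$$
where $\Sigma\subset\RR^2$ is a bounded, simply connected Lipschitz domain. Its stored-energy function $W:\MM^{3\times3}\to[0,+\infty]$ is continuous and, for some $p>1$ and $C_0>0$, satisfies:
\begin{gather}
W(F)\geq C_0|F|^p,\hbox{ and }W(F)=+\infty\hbox{ exactly when }\det F\leq0;\label{H1}\\
\hbox{for each }\delta>0,\quad W(F)\leq c_\delta(1+|F|^p)\hbox{ whenever }\det F\geq\delta;\label{H2}\\
W(RF)=W(F)\hbox{ for all }R\in SO(3).\label{H3}
\end{gather}
Condition \eqref{H1} preserves orientation, but it lets distant parts of the film pass through each other. To forbid this we define, on $W^{1,p}(\Sigma_\eps;\RR^3)$,
\begin{equation}\label{Eeps}
E_\eps(u):=\begin{cases}\displaystyle{1\over\eps}\int_{\Sigma_\eps}W(\nabla u)\,dx\,dx_3&\hbox{if $u$ is continuous and injective,}\\+\infty&\hbox{otherwise.}\end{cases}
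\end{equation}
The problem is to find the variational limit of $E_\eps$ as $\eps\to0$. We solve it for $1<p<2$, and we show that the answer changes at $p=2$. We do not treat $p>2$, nor the weaker requirement of injectivity almost everywhere.

Le Dret and Raoult \cite{LR} computed the membrane limit in the absence of constraints. After the work of Ben Belgacem \cite{BB}, the constraint ``$\det\nabla u>0$'' was handled by Anza Hafsa and Mandallena \cite{AM1,AM2}. The recent extensions \cite{MR,NPP} also concern local constraints. Less is known about global ones. Olbermann and Runa \cite{OR} showed that certain crossings cannot arise from invertible plates of small energy. Bene\v sov\'a, Campbell, Hencl and Kru\v z\'\i k \cite{BCHK} obtained the full limit for rods in the plane, by proving that weak and strong limits of embedded curves coincide. For planar homeomorphisms that coincidence is due to Iwaniec and Onninen \cite{IO} and to De Philippis and Pratelli \cite{DP}. In space it fails for $p=2$ (see \cite{CD,DHM}). The preprints \cite{OA} approximate Sobolev homeomorphisms between domains of $\RR^3$ by diffeomorphisms. They do not cover our limits, which are surfaces and need be neither injective nor continuous.

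Our plan is that of \cite{AM2}. A regular surface is thickened along an optimal director. It is wrinkled in the direction normal to itself, which creates no self-intersection, as Ben Belgacem observed. A density theorem then carries the resulting bound to all surfaces. In \cite{AM2} this is the Gromov--Eliashberg theorem on immersions, and most of our work consists in proving a substitute for embeddings. The difficulty is that, for $p<2$, weak convergence controls a surface only along lines. The images of these lines may be knitted together at arbitrarily small scales, and the discs they bound may go anywhere.

\smallskip

The paper is arranged as follows. Section 2 contains the statements. The limit is given by Corollary \ref{main}, which follows from the density theorem (Theorem \ref{density}) and from Theorems \ref{wrinkle} and \ref{test}. The last two are proved in Section 3, and the corollary in Section 4. Theorem \ref{density} is proved in Section 5, and Section 6 deals with $p=2$. Appendix A states the results that we quote. Appendix B proves the topological lemma that undoes the knitting.

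\section{Results}

\subsection{Variational convergence}
Let $\pi_\eps(u):={1\over\eps}\int_{-\eps/2}^{\eps/2}u(\cdot,x_3)\,dx_3$. We use the same notion of convergence as \cite{AM2}.

\begin{definition}
$E_\eps$ $\Gamma(\pi)$-converges to $E_{\rm mem}$ if, for each $v\in W^{1,p}(\Sigma;\RR^3)$:
\begin{itemize}
\item[(a)] $E_{\rm mem}(v)\leq\liminf E_\eps(u_\eps)$ whenever $\pi_\eps(u_\eps)\to v$ in $L^p$;
\item[(b)] $\F(v)\leq E_{\rm mem}(v)$, where $\F(v):=\inf\{\limsup E_\eps(u_\eps):\pi_\eps(u_\eps)\to v\hbox{ in }L^p\}$.
\end{itemize}
\end{definition}
By a diagonal argument the infimum is attained, and $\F$ is lower semicontinuous in $L^p$.

\subsection{The admissible membranes}
Let $\A$ be the set of weak limits in $W^{1,p}(\Sigma;\RR^3)$ of sequences of continuous injective maps. We write PL for piecewise linear. Let $\P$ be the set of restrictions to $\Sigma$ of PL embeddings $\Sigma'\to\RR^3$, where $\Sigma'$ is any closed polygonal disc whose interior contains $\overline\Sigma$.

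\begin{theorem}\label{density}
If $1<p<2$ then $\A$ is the strong closure of $\P$ in $W^{1,p}(\Sigma;\RR^3)$.
\end{theorem}

\begin{remark}
It follows that $\A$ is weakly sequentially closed. It contains sheets folded flat on themselves, and discontinuous maps such as $(x+x/|x|,0)$. It also contains sheets pierced by a string (see Section 6). It contains no map with two smooth sheets crossing transversally. Indeed, such a map sends two loops bounding disjoint discs to linked curves, which Lemma \ref{lines} excludes.
\end{remark}

\subsection{Upper bounds for embedded surfaces}
For $\xi\in\MM^{3\times2}$ let $W_0(\xi):=\inf_{\zeta\in\RR^3}W(\xi\mid\zeta)$, and let $\Q W_0$ be its quasiconvex envelope (see Theorem \ref{AM}). By \eqref{H3}, $W_0(\xi)$ depends only on $\xi^T\xi$. As in Pipkin's theory of wrinkling \cite{Pi}, we set
$$
h(\xi):=\inf\big\{W_0(\eta):\eta^T\eta-\xi^T\xi\hbox{ is positive definite}\big\}.
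$$
This function is upper semicontinuous, and nondecreasing with respect to $\xi^T\xi$. We have $h\leq W_0$ because $W_0$ is continuous. Taking $\eta^T\eta=\xi^T\xi+I$ gives $h(\xi)\leq c(1+|\xi|^p)$.

\begin{theorem}\label{wrinkle}
For every $p>1$ and $v\in\P$, we have $\F(v)\leq\int_\Sigma h(\nabla v)\,dx$.
\end{theorem}

The test maps that define $\Q W_0$ may intersect themselves. The next result replaces them by injective ones. Here $Y:=]0,1[^2$.

\begin{theorem}\label{test}
Let $1<p\leq2$, let $\xi$ have rank two and let $\eta>0$. There is a homeomorphism $\psi\in W^{1,2}(Y;\RR^2)$ of $\overline Y$, equal to the identity on $\partial Y$, such that $\int_Yh(\xi\nabla\psi)\,dx\leq\Q W_0(\xi)+\eta$.
\end{theorem}

\subsection{$\Gamma(\pi)$-convergence of $E_\eps$ as $\eps\to0$}

\begin{corollary}\label{main}
Let \eqref{H1}, \eqref{H2} and \eqref{H3} hold with $1<p<2$. Then $E_\eps$ in \eqref{Eeps} $\Gamma(\pi)$-converges to
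$$
E_{\rm mem}(v):=\begin{cases}\displaystyle\int_\Sigma\Q W_0(\nabla v)\,dx&\hbox{if }v\in\A,\\+\infty&\hbox{otherwise.}\end{cases}
$$
\end{corollary}

Thus injectivity restricts the set of limit deformations but adds no energy. This is no longer true for quadratic growth.

\begin{proposition}\label{two}
Let \eqref{H1}, \eqref{H2} and \eqref{H3} hold with $p=2$, and let $\Sigma$ be a rectangle. There is a PL map $v\in\A$ which is not a strong limit of continuous injective maps, such that $\F(v)<+\infty$ and
$$
\liminf_{\eps\to0}E_\eps(u_\eps)\geq\int_\Sigma\Q W_0(\nabla v)\,dx+2C_0\quad\hbox{whenever }\pi_\eps(u_\eps)\to v\hbox{ in }L^2.
$$
\end{proposition}

\section{Thickening and wrinkling}

\begin{lemma}\label{thick}
If $v\in\P$ then $\F(v)\leq\int_\Sigma W_0(\nabla v)\,dx$.
\end{lemma}
\begin{proof}
Extend $v$ to an orientation-preserving PL embedding $U$ of $\Sigma'\times[-1,1]$. There are finitely many open triangles $T$, covering almost all of $\Sigma'$, such that near each point of $T\times\{0\}$
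$$
U(x,x_3)=v(x)+x_3\zeta^\pm\quad\hbox{for }\pm x_3\geq0.
$$
Here $\xi=\nabla v$ and $\zeta^\pm$ are constant on $T$, and $\det(\xi\mid\zeta^\pm)>0$. Choose $\zeta$ with $W(\xi\mid\zeta)=W_0(\xi)$, and write $\zeta=\xi a^\pm+b^\pm\zeta^\pm$ with $b^\pm>0$. Let $0\leq\chi\leq1$ be smooth and compactly supported in the union of the triangles. Set
$$
\Theta(x,x_3):=\big(x+x_3\chi a^\pm,\ x_3(1-\chi+\chi b^\pm)\big).
$$
If $(x,x_3)$ and $(x',x_3')$ in $\Sigma_\eps$ have the same image, then $|x_3-x_3'|\leq C\eps|x-x'|$ and $|x-x'|\leq C|x_3-x_3'|+C\eps|x-x'|$. So $u_\eps:=U\circ\Theta$ is injective for small $\eps$.

On the support of $\chi$ we have $u_\eps=v+x_3((1-\chi)\zeta^\pm+\chi\zeta)$, and elsewhere $u_\eps=U$. For small $\eps$ the gradients therefore lie in a compact subset of $\{\det>0\}$ that does not depend on $\chi$. Hence $\F(v)\leq\int_\Sigma W_0(\nabla v)\,dx+C|\{\chi<1\}|$, and we let $\chi$ increase to $1$.
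\end{proof}

\noindent{\em Proof of Theorem \ref{wrinkle}.}
Let $T$ be a triangle on which $\nabla v=\xi$, let $\nu$ be a unit normal to $v(T)$, and let $a\in\RR^2$. Take a $1$-Lipschitz PL function $d\geq0$, compactly supported in the interior of $T$ and positive on most of $T$. Set
$$
\varphi_k(x):=\min\{k^{-1}\dist(k\,a\cdot x,{\mathbb Z}),\,d(x)\}.
$$
On $T$ the map $v+\varphi_k\nu$ parametrizes a graph over $v(T)$. The part that moves is at a positive distance from $v(\Sigma'\setminus T)$, so $v+\varphi_k\nu\in\P$ for large $k$. Its metric is $\xi^T\xi+\nabla\varphi_k\otimes\nabla\varphi_k$, which equals $\xi^T\xi+a\otimes a$ outside a set of small measure.

Given $\eta$ as in the definition of $h(\xi)$, write $\eta^T\eta-\xi^T\xi=a_1\otimes a_1+a_2\otimes a_2$. Apply the construction with $a_1$, and then with $a_2$ on the new triangles. We get maps in $\P$, converging uniformly to $v$, whose metric on $T$ is $\eta^T\eta$ outside sets of vanishing measure. On those sets the metric is bounded and at least $\xi^T\xi$, so $W_0$ is bounded there. Do this in every triangle, and use Lemma \ref{thick} and the lower semicontinuity of $\F$.\hfill$\square$

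\medskip

The next proof shortens a surface while keeping its boundary, an idea used by Petrunin and Stadler \cite{PS}.

\medskip

\noindent{\em Proof of Theorem \ref{test}.}
By Theorem \ref{AM} there is a Lipschitz map $u$, equal to $\xi x$ on $\partial Y$ and with finitely many gradient values, such that $\int_YW_0(\nabla u)<\Q W_0(\xi)+\eta$. The metric $g:=\nabla u^T\nabla u$ is positive definite a.e. Identify the plane ${\rm Im}\,\xi$ isometrically with $\RR^2$, and consider the convex sets $S_x:=\{\zeta\in\MM^{2\times2}:\zeta^T\zeta\leq g(x)\}$. For $\lambda>0$ let $\phi_\lambda$ minimize
$$
\int_Y\lambda|\nabla\phi|^2+\dist^2(\nabla\phi,S_x)\,dx
$$
among the maps $\phi:Y\to{\rm Im}\,\xi$ equal to $\xi x$ on $\partial Y$. Comparison with the orthogonal projection of $u$ shows that $\dist(\nabla\phi_\lambda,S_x)\to0$ in $L^2$ as $\lambda\to0$. By the monotonicity, upper semicontinuity and growth of $h$,
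$$
\limsup_{\lambda\to0}\int_Yh(\nabla\phi_\lambda)\,dx\leq\int_YW_0(\nabla u)\,dx.
$$

Let $\zeta_0$ be the projection of a matrix $\zeta$ onto $S_x$. By the Lagrange multiplier rule, $\zeta-\zeta_0=\zeta_0M$ for a symmetric matrix $M\geq0$. Thus $\zeta-\zeta_0=\zeta A$, where $A=(I+M)^{-1}M$ is symmetric and $0\leq A\leq I$. Choosing $A=A(x)$ measurably for $\zeta=\nabla\phi_\lambda(x)$, we see that both components of $\phi_\lambda$ solve ${\rm div}((\lambda I+A)\nabla\,\cdot\,)=0$. By Theorem \ref{AN}, $\phi_\lambda$ is a homeomorphism onto $\xi\overline Y$. Take $\psi=\xi^{-1}\phi_\lambda$ with $\lambda$ small.\hfill$\square$

\section{Existence of the $\Gamma(\pi)$-limit}

We prove Corollary \ref{main}.

\subsection{Proof of (a)}\label{secA}
Let $\pi_{\eps_k}(u_k)\to v$ and $E_{\eps_k}(u_k)\to\ell<+\infty$. By coercivity and Poincar\'e's inequality, $u_k(x,\eps_kx_3)\to v(x)$ in $L^p(\Sigma_1)$. By Fubini's theorem and Fatou's lemma, there are a value of $x_3$ and a subsequence for which the slices $w_k:=u_k(\cdot,\eps_kx_3)$ satisfy
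$$
w_k\to v\hbox{ in }L^p\quad\hbox{and}\quad\lim_k\int_\Sigma W_0(\nabla w_k)\,dx\leq\ell.
$$
The $w_k$ are continuous, injective and bounded in $W^{1,p}$, so $v\in\A$. Since $\Q W_0$ is quasiconvex with $p$-growth, $\int_\Sigma\Q W_0(\nabla v)\,dx\leq\ell$.\hfill$\square$

\subsection{Proof of (b)}
By Theorems \ref{density} and \ref{wrinkle}, and the upper semicontinuity and growth of $h$,
\begin{equation}\label{onA}
\F(v)\leq\int_\Sigma h(\nabla v)\,dx\quad\hbox{for all }v\in\A.
\end{equation}
Let $v\in\P$. Fill most of $\Sigma$ with finitely many small disjoint squares on which $v$ is affine. Let $\psi$ be a rescaled copy of the map of Theorem \ref{test} in each square, and the identity elsewhere. Then $v\circ\psi$ is continuous and injective, so \eqref{onA} applies to it. Letting the squares shrink and exhaust $\Sigma$ gives $\F(v)\leq\int_\Sigma\Q W_0(\nabla v)\,dx$. The right-hand side is strongly continuous in $W^{1,p}$. A second use of Theorem \ref{density} extends the inequality to $\A$.\hfill$\square$

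\section{Approximation by embeddings}

In this section we prove Theorem \ref{density}. We regard $\RR^2$ as a subset of $S^2$. Surfaces are put in general position without further mention. The derivative along a curve is denoted by $\partial$.

\subsection{Lines and cells}

\begin{lemma}\label{lines}
Let $p>1$ and let $w_k\rightharpoonup v$ in $W^{1,p}$. There is a subsequence such that, for every direction, $w_k\to v$ locally uniformly along almost every line with this direction.
\end{lemma}
\begin{proof}
Choose the subsequence so that $\sum_k\|w_k-v\|_p^{p-1}<\infty$. On a segment $I$ we have $\sup_I|f|^p\leq|I|^{-1}\int_I|f|^p+p\int_I|f|^{p-1}|\partial f|$. Take $f=w_k-v$, integrate over parallel segments, apply H\"older's inequality and sum over $k$.
\end{proof}

The next lemma is the homogeneous extension used by Bethuel \cite{Be}. Let $P$ be a convex polygon with an interior point $c$, and let $g$ be the gauge of $P$ centred at $c$. The radial retraction onto $\partial P$ is $\rho(x):=c+(x-c)/g(x)$.

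\begin{lemma}\label{fill}
Let $p<2$.
\begin{itemize}
\item[(i)] $\int_P|\nabla(f\circ\rho)|^p\leq C\,\diam P\int_{\partial P}|\partial f|^p$, where $C$ depends only on $p$ and on $\diam P/\dist(c,\partial P)$.
\item[(ii)] Let $w$ be PL on $P$ and let $\eta>0$. There are a PL homeomorphism $\psi$ of $P$, fixing $\partial P$, and a small homothetic copy $P_0$ of $P$ about $c$, such that
$$
\|w\circ\psi-w\circ\rho\|_{W^{1,p}}<\eta,\qquad\diam P_0\int_{\partial P_0}|\partial(w\circ\psi)|^p<\eta,
$$
and $w\circ\psi(P\setminus P_0)$ lies within $\eta$ of $w(\partial P)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) holds because $\int_0^1r^{1-p}dr<\infty$. For (ii), move each point along its ray, changing $g$ by the piecewise affine bijection of $[0,1]$ that sends $r$ to $1-r$. Let $P_0=\{g\leq r\}$. As $r\to0$ this map tends to $\rho$ in $W^{1,p}$, and the boundary term is $O(r^{2-p})$. Composition with a fixed PL map is continuous in $W^{1,p}$. Finally, our map is bi-Lipschitz and smooth on finitely many closed polygons. Its interpolation on a fine triangulation is therefore a PL homeomorphism with the same properties.
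\end{proof}

We call the replacement of $w$ by $w\circ\psi$ {\em filling} the cell $P$.

\subsection{Tightening a graph}
Let $G\subset\RR^2$ be a finite connected polygonal graph. The components of $S^2\setminus G$ are open discs, called {\em faces}. A map $G\to\RR^3$ is {\em unknotted} if it is the restriction of a PL embedding $S^2\to\RR^3$.

\begin{proposition}\label{tight}
If $f\in W^{1,p}(G;\RR^3)$ is a uniform limit of unknotted maps, then it is a limit of unknotted maps in $W^{1,p}(G;\RR^3)$.
\end{proposition}

This rests on the following lemma, which is proved in Appendix B.

\begin{lemma}\label{tube}
Given $G$ and $K$, there is an integer $N$ with the following property. Let $T=\Delta\times[0,N]$, with $\Delta$ a square, and let $w$ be unknotted. Suppose that $w^{-1}(T)$ is contained in $K$ disjoint arcs $\alpha_k$ interior to edges of $G$. Suppose that each $w(\alpha_k)$ runs in $({\rm int}\,\Delta)\times\RR$ from below $T$ to above $T$, and that its height never drops by $1$ or more. Then there is an unknotted $w'$ such that:
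\begin{itemize}
\item[-] $w'=w$ outside $w^{-1}({\rm int}\,T)$, and $w'$ maps this set into ${\rm int}\,T$;
\item[-] some horizontal section of $T$ is crossed exactly once by each $w'(\alpha_k)$, transversally.
\end{itemize}
\end{lemma}

\noindent{\em Proof of Proposition \ref{tight}.}
It is enough to approximate $f$ uniformly by unknotted maps whose lengths converge on each edge. Indeed, the constant-speed parametrizations then converge strongly in $W^{1,p}$. We compose them with PL homeomorphisms approximating the normalized arclength of $f$. Such changes of parameter extend to $S^2$.

Fix a small $\theta>0$. For ${\mathcal H}^1$-a.e.\ $y\in f(G)$, the set $f^{-1}(y)$ consists of finitely many, say $K$, points interior to edges, at which $f$ has nonzero parallel derivatives. For small $r$, the part of $f$ in the ball $B(y,r)$ is then within $o(r)$ of $K$ linear parametrizations of one diameter. Let $\alpha_1,\dots,\alpha_K$ be the arcs on which these linear maps stay within $(1-\theta)r$ of $y$. Let $T$ be the square tube about the diameter, of half-length $(1-2\theta)r$ and half-width $\theta r$. If $r$ is small, every unknotted $w$ close enough to $f$ satisfies the hypotheses of Lemma \ref{tube} for $T$, after rescaling.

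By Vitali's theorem, finitely many disjoint such balls, with radii less than $\theta$, cover $f(G)$ up to a set of ${\mathcal H}^1$-measure less than $\theta$. Take $w$ very close to $f$ and apply Lemma \ref{tube} in each ball. Make the arcs vertical in a thin slab about the good section. Then stretch this slab, by a homeomorphism supported in a slightly larger tube, to all but a fraction $\theta$ of the length of $T$.

The image of $G$ now consists of the resulting straight segments and of a remainder. On each edge the total length of the segments is at most the length of $f$. The remainder lies in a small neighbourhood of the uncovered part of $f(G)$, and in two sets of diameter $C\theta r$ for each ball. Its projection on the $i$-th coordinate axis is thus contained in a finite union $J_i$ of intervals, with $|J_i|\leq C\theta$ and $C$ depending only on $f$.

Compose with the homeomorphism $(\varphi_1(y_1),\varphi_2(y_2),\varphi_3(y_3))$, where $\varphi_i(0)=0$ and $\varphi_i'$ equals $\tau$ on $J_i$ and $1$ elsewhere. It moves points by at most $C\theta$ and does not lengthen the segments. It multiplies the length of the remainder by $\tau$. Let $\tau\to0$ and then $\theta\to0$.\hfill$\square$

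\subsection{Flattening a stack of sheets}
Write $q_t:=[-t,t]^2$. Let $L_1,\dots,L_n$ be affine $\Lambda$-bi-Lipschitz maps of $\RR^2$ onto $\RR^2\times\{0\}$, and suppose that the sets $\Omega_j:=L_j^{-1}(q_{2T})$ are disjoint. The cube $[-T,T]^3$ is called the {\em box}.

\begin{lemma}\label{local}
There are $\gamma,\eta>0$, depending only on $n$ and $\Lambda$, with the following property for all $T\geq100\gamma$. Let $w:S^2\to\RR^3$ be a PL embedding, and let $G$ coincide with a unit square lattice near each $\Omega_j$. Suppose that
\begin{equation}\label{near}
\sup_e|w-L_j|+\int_e|\partial(w-L_j)|\leq\eta
\end{equation}
on each lattice edge $e$ meeting $\Omega_j$, and that $w$ maps the rest of $G$ outside the box. Then we can modify $w$, inside the faces whose images meet the box, so that
$$
|w(x')-L_j(x)|\leq\gamma/100
$$
whenever $x$ and $x'$ lie in one lattice square meeting $L_j^{-1}(q_{T-\gamma})$.
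\end{lemma}
\begin{proof}
{\em Step 1.} Let $R$ be large, depending on $n$ and $\Lambda$, and let $y\in q_{T-3R}$. We claim that, for some $r\in]R,2R[$, the ball $B_y:=B(y,r)$ has the following property: $G\cap w^{-1}(B_y)$ has exactly one component in each $\Omega_j$, and its complement in $G$ is connected.

Consider first $L_j$ in place of $w$. Discard the radii for which the image of a lattice line cuts the ball in a chord shorter than $2\Lambda$. They have measure at most $C(n,\Lambda)$. For the other radii, each chord contains a vertex near its midpoint. The line of the other family through this vertex enters $B(y,(1-c)r)$, with $c=c(\Lambda)>0$. The points of the lattice in that smaller ball are connected within $B_y$. So the part inside is connected. The part outside is connected too, since each of its points can move away from the ball along its line.

By \eqref{near}, $|w-y|$ is close to $|L_j-y|$ in $W^{1,1}$ on each of the boundedly many edges concerned. If $\eta$ is small we can therefore choose $r$ so that every edge crosses the sphere under $w$ as it does under $L_j$. This proves the claim.

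{\em Step 2.} Take disjoint balls $B_y$ of this kind, made polyhedral. We remove the closed curves in which their boundaries meet the faces. Let $E$ be a disc in the image of a face, bounded by such a curve and innermost there.

If $E$ lies inside one of the balls, cut the ball in two along $E$. Each of the $n$ components from Step 1 stays in a single piece, and we continue with the pieces as our balls.

If $E$ lies outside, it separates the exterior of the ball on which $\partial E$ lies. The part of $w(G)$ in this exterior is connected and misses $E$. Hence $\partial E$ bounds, on the sphere, a disc that misses $w(G)$. Take an innermost intersection curve in that disc. Replace the disc that it bounds in its face by the disc that it bounds on the sphere, pushed off the sphere.

Both operations lower the number of curves. At the end, a face whose boundary is mapped into some $B_y$ is itself mapped into $B_y$. The diameter of the image of any face has grown by at most $10R$.

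{\em Step 3.} Take the centres $y$ in $(R/10){\mathbb Z}^2$. Split them into an absolutely bounded number of families of disjoint balls, and apply Step 2 to each family in turn. Every lattice square in question is confined to a ball at some stage, and grows by at most $CR$ afterwards. The lemma follows with $\gamma$ a large multiple of $R$.
\end{proof}

Set $t:=T-50\gamma$, $D_j:=L_j^{-1}(q_t)$ and $D_j^0:=L_j^{-1}(q_{t-20\gamma})$.

\begin{lemma}\label{flat}
Let $p<2$ and let $u:S^2\to\RR^3$ be a PL embedding with $|u-L_j|\leq\gamma/100$ on $D_j$. Let $Z$ be a finite union of disjoint closed discs that miss the $D_j$. Suppose that $u$ maps the complement of ${\rm int}\,Z\cup\bigcup_jD_j$ outside $q_{t-\gamma/2}\times[-2\gamma,2\gamma]$. Then there is a PL embedding $u'$ such that $\nabla u'=\nabla L_j$ on $D^0_j$ and
$$
\int_{D_j\setminus D_j^0}|\nabla u'|^p\leq C(\Lambda)\int_{D_j\setminus D_j^0}(1+|\nabla u|^p).
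$$
Moreover $u'(D_j)$ lies in the box, and $u'=\Phi\circ u$ outside $Z\cup\bigcup_jD_j$, where $\Phi$ is a PL homeomorphism supported in the box whose Lipschitz constant is absolutely bounded.
\end{lemma}
\begin{proof}
Ignore $Z$ for the moment. The surfaces $u(D_j)$ meet the annulus $C:=\partial q_{t-2\gamma}\times[-\gamma,\gamma]$ in closed curves. Their preimages lie in thin annuli about $L_j^{-1}(\partial q_{t-2\gamma})$. Comparing winding numbers, we see that a curve is essential in such an annulus if and only if it is essential in $C$. Remove the inessential curves by exchanging discs as above, starting with those innermost in $C$.

In each $D_j$ take the outermost remaining curve, and delete the disc that it bounds. What is left lies outside the cylinder bounded by $C$. The $n$ boundary curves are disjoint and essential in $C$, so they are isotopic to horizontal ones. Using this isotopy in a collar of $C$, cap them by disjoint discs in the cylinder which are horizontal over $q_{t-3\gamma}$. The winding numbers agree, so we can parametrize the caps with horizontal component $L_j$ on $L_j^{-1}(q_{t-3\gamma})$.

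The new discs may meet $u(Z)$ in closed curves. Remove these, innermost first on the new discs, by replacing subdiscs of $u(Z)$ with parallel copies of subdiscs of the new discs. We have an embedding of $S^2$ again.

Choose $s_j\in]t-\gamma,t[$ so that the curve $\Gamma_j:=L_j^{-1}(\partial q_{s_j})$ satisfies
$$
\gamma\int_{\Gamma_j}|\partial u|^p\leq C(\Lambda)\int_{D_j\setminus D_j^0}|\nabla u|^p.
$$
Choose points $y_l$ on $\partial q_{t-3\gamma}$, including the corners, with spacing between $30\gamma$ and $60\gamma$. Consider the vertical half-plane that issues from the axis and contains $y_l$. Its preimage in the annulus between $L_j^{-1}(\partial q_{t-3\gamma})$ and $\Gamma_j$ has exactly one endpoint on the inner boundary. So it contains an arc joining the two boundaries. The image of this arc lies within $10\gamma$ of $y_l$, and $L_j$ maps its outer endpoint within $\gamma/100$ of the half-plane.

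Reparametrize the annulus, fixing its boundary, so that these arcs become segments. They cut it into convex cells whose diameters and inradii are comparable to $\gamma$, with constants depending on $\Lambda$. Let $\Phi$ shrink the cube of half-side $10\gamma$ about each $y_l$ almost to a point, and be the identity outside the concentric cubes of half-side $14\gamma$. After composition with $\Phi$, the images of the segments are as short as we wish. Parametrize them at constant speed and fill the cells. Lemma \ref{fill} gives the estimate.
\end{proof}

\subsection{Proof of Theorem \ref{density}}
Clearly $\A$ contains the strong closure of $\P$. Let $v\in\A$. Since $\Sigma$ is Lipschitz, there are diffeomorphisms tending to the identity in $C^1$ that map $\overline\Sigma$ into $\Sigma$. Composing with them, we may assume that $v$ is a weak limit of continuous injective maps on a neighbourhood of a disc $\Sigma'$ as in Sect.\ 2.2.

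Call a line {\em good} if Lemma \ref{lines} holds along it and if $v$ is of class $W^{1,p}$ on it, with the expected derivative. If a connected graph $G\subset\Sigma'$ lies on good lines, then $v|_G$ is a uniform limit of unknotted maps by Theorem \ref{Bing}. So Proposition \ref{tight} applies to it.

Fix $\eps>0$. We construct $u\in\P$ with $\int_\Sigma|\nabla u-\nabla v|^p\leq C\eps$, which is enough because we may add a constant to $u$. Let $U$ be the set where $\nabla v$ has rank two. Rotate the axes so that, a.e.\ where $\nabla v$ has rank one, its kernel is not parallel to an axis.

\smallskip

{\em Step 1: the sheets.} By the Lusin--Whitney theorem there are disjoint compact sets $E_1,\dots,E_n\subset U$, with union $E$, such that $\int_{U\setminus E}|\nabla v|^p<\eps$, and on which $v=\varphi_j$ and $\nabla v=\nabla\varphi_j$. Here $\varphi_j$ is a bi-Lipschitz $C^1$ map from a neighbourhood of $E_j$ onto a graph of slope at most $1$ over some plane.

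Two $C^1$ surfaces have the same tangent planes a.e.\ on their intersection. After subdividing and shrinking the $E_j$, we may thus assume that any two of the sets $M_j:=\varphi_j(E_j)$ are either disjoint, or equal with equal tangent planes. Let $\Lambda$ be a sufficiently large multiple of the bi-Lipschitz constants. Take $\gamma$ and $\eta$ from Lemma \ref{local}, valid for at most $n$ sheets. The number $T\geq100\gamma$ will be fixed in terms of $\gamma$, $\Lambda$ and $\eps$.

\smallskip

{\em Step 2: the coarse grid.} Let $Q$ be a square of side $d$ with good sides. Cut it into convex cells by finitely many parallel good chords, possibly none, and let $\rho$ be the radial retraction in each cell. Let $R_0$ be a PL homeomorphism of $Q$ fixing $\partial Q$. Denote by $e(Q)$ the infimum of $\int_Q|\nabla(v\circ\rho\circ R_0)-\nabla v|^p$ over all these choices. By Lemma \ref{fill}(i),
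\begin{equation}\label{crude}
e(Q)\leq C\int_Q|\nabla v|^p+Cd\int_{\partial Q}|\partial v|^p.
\end{equation}
We claim that if $\xi=a\otimes b$, where the unit vector $b$ is parallel to no axis, then for each $\eps'>0$
\begin{equation}\label{rankone}
e(Q)\leq\eps'd^2+C(\xi,\eps')\Big(\int_Q|\nabla v-\xi|^p+d\int_{\partial Q}|\partial(v-\xi x)|^p\Big).
\end{equation}

Take $d=1$ and $s:=b\cdot x$. Use chords $\{s={\rm const}\}$ with spacing $2\omega$, stopping at a distance between $\theta$ and $2\theta$ from the extreme values of $s$. They cut $Q$ into strips and two corner triangles. Centre each strip at the midpoint of its middle chord. Let $R_0$ map every level segment of $s$ onto itself, piecewise affinely, sending its middle fraction $\theta$ onto its middle fraction $1-\theta'$. Let $B$ be the union of the middle fractions $\theta$.

As $\theta'\to0$, $R_0$ converges on $Q\setminus B$, in $W^{1,\infty}$, to a map into $\partial Q$ that preserves $s$. Hence $\xi\rho\circ R_0\to\xi x$ in $W^{1,p}(Q\setminus B)$. On $B$ we have $\det\nabla R_0\geq1/(2\theta)$ and $|\nabla R_0|\leq C(b)/\theta$. So the corner triangles contribute at most $C(b)\theta^{3-p}$ to $\int_B|\nabla(s\circ\rho\circ R_0)|^p$. In a strip with centre $c$ and gauge $g$ we have $s\circ\rho=s(c)+(s-s(c))/g$, and therefore
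$$
|\nabla(s\circ\rho\circ R_0)|\leq{1+\omega|\nabla(g\circ R_0)|\over g\circ R_0}\leq{3\over g\circ R_0}
$$
when $\omega$ is small compared with $\theta$. The mean of $g^{-p}$ on the strip is $2/(2-p)$, so the strips contribute at most $C\theta$. Thus $\int_Q|\nabla(\xi\rho\circ R_0)-\xi|^p$ is as small as we wish, uniformly under shifts of the chords by at most $\omega$. Choose the shift by Fubini's theorem, and apply Lemma \ref{fill}(i) to $v-\xi x$. This proves \eqref{rankone}.

Let $Q_d(x):=x+[0,d]^2$. By \eqref{crude}, the functions $d^{-2}e(Q_d(x))$ are dominated by a family that converges in $L^1$, as $d\to0$, to a limit bounded by $C|\nabla v|^p$. By \eqref{rankone} with $\xi=\nabla v(x)$, they tend to zero in measure outside $U$. Averaging over translations, we find for every small $d$ a grid with good lines such that
\begin{equation}\label{coarse}
\sum_{Q\cap E=\emptyset}e(Q)\leq C\eps.
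\end{equation}
We keep only the squares that meet $\overline\Sigma$. Let $\Omega$ be the union of those that meet $E$, and set $\kappa:=\int_{\Omega\setminus E}(1+|\nabla v|^p)$. Then $\kappa\to0$ as $d\to0$. Fix $d$ so that $\kappa$ is very small in terms of $n$, $\Lambda$, $T$ and $\eps$, and so that each square of $\Omega$ lies in the neighbourhood of a single $E_j$. In the other squares fix chords and maps $R_0$ that realize \eqref{coarse}. Let $G_0$ be the graph formed by the grid and these chords.

\smallskip

{\em Step 3: the fine grid.} Let $\delta=d/k$ with $k$ large. Subdivide each square of $\Omega$ by a lattice of good lines with spacing $\delta$, so that all the cells are rectangles with sides between $\delta/3$ and $\delta$. By Fubini's theorem we can arrange that
\begin{equation}\label{fine}
\delta\sum_e\int_{e\setminus E}(1+|\partial v|^p)\leq C\kappa,
\end{equation}
where the sum runs over the new edges. Let $G$ be the resulting graph. A new edge is {\em bad} if $\int_{e\setminus E}(\Lambda+|\partial v|)>c\eta\delta$, where $c>0$ is a small absolute constant. On any other new edge, $v-\varphi_j$ vanishes somewhere and has variation at most $c\eta\delta$.

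For each distinct set $M$ among the $M_j$, tile its base plane by squares of side $2T\delta$. Over each square that meets the projection of $M$, choose a point $y\in M$. Form the sheared box of half-height $T\delta$ about the tangent plane at $y$. For each $j$ with $M_j=M$, let $L_j$ be the affine map tangent to $\varphi_j$ at the point of $E_j$ over $y$. After rescaling by $\delta$ and an affine change of coordinates of bounded distortion, this is the setting of Sect.\ 5.3. For small $\delta$ the boxes have disjoint interiors, and all the sets $D_j$ are disjoint. Discard the boxes for which some $\Omega_j$ is not contained in $\Omega$.

Call a box {\em spoiled} if one of its sets $\Omega_j$ meets $G_0$ or a bad edge, or if the box meets the image under $v$ of $G_0$ or of a bad edge. A curve of length $\ell$ meets at most $C(1+\ell/\delta)$ boxes. By \eqref{fine}, the number of spoiled boxes is therefore at most $C(n,\Lambda)\kappa\delta^{-2}+O(\delta^{-1})$. The same $O(\delta^{-1})$ bound holds for the discarded boxes that have some $\Omega_j$ meeting $\Omega$.

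Keep only the unspoiled boxes, and let $D^0$ be the union of all their sets $D^0_j$. Each sheet loses a fraction $O(\gamma/T)$ of each box, so
\begin{equation}\label{left}
|\Omega\setminus D^0|\leq C(\Lambda)\gamma/T+C(n,\Lambda,T)\kappa+o(1)\quad\hbox{as }\delta\to0.
\end{equation}

\smallskip

{\em Step 4: the embedding.} Fix a small $\delta$. By Proposition \ref{tight} there is a PL embedding $w$ of $S^2$ such that $w|_G$ is as close as we wish to $v|_G$ in $W^{1,p}(G)$. The hypotheses of Lemma \ref{local} then hold in each box. Indeed, \eqref{near} holds because $\varphi_j$ is $C^1$. The remaining edges that are not bad follow some $\varphi_i$ away from the box. Apply Lemma \ref{local} in each box, and then fill all the cells of $G$, with a very small parameter in Lemma \ref{fill}(ii).

Let $Z$ consist of the small polygons $P_0$ of all the cells that meet no $D_j$, together with a slightly smaller disc in each face of $G$ that is not a cell. The hypotheses of Lemma \ref{flat} hold, and we apply it in each box. This changes the map on the polygons $P_0$ in an uncontrolled way, but only by the maps $\Phi$ on their boundaries. So we fill these polygons again, at a cost as small as we wish by Lemma \ref{fill}. Finally we compose with the maps $R_0$. Call the result $u$. It belongs to $\P$.

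On the squares outside $\Omega$ the error is at most $C\eps$, by \eqref{coarse}. On $D^0$ we have $\nabla u=\nabla L_j$, which is within $o(1)$ of $\nabla v$ on $E$ and is bounded by $\Lambda$. For a cell $P\subset\Omega$,
$$
\int_P|\nabla(v\circ\rho)|^p\leq C(\Lambda)|P|+C\delta\int_{\partial P\setminus E}|\partial v|^p.
$$
Together with Lemma \ref{flat}, \eqref{fine} and \eqref{left}, this gives
$$
\int_\Omega|\nabla u-\nabla v|^p\leq C(\Lambda)\gamma/T+C(n,\Lambda,T)\kappa+o(1).
$$
Choosing $T$, then $d$, then $\delta$, we make the right-hand side less than $\eps$.\hfill$\square$

\section{The exponent $p=2$}

We prove Proposition \ref{two}. The example is a membrane version of the bubbling found by Conti and De Lellis \cite{CD}.

Let $Q_0$, $Q_+$, $Q_-$ be disjoint squares in $\Sigma$, in this order from left to right. Let $v$ be a PL map that sends them affinely onto $[-1,1]^2\times\{0\}$, $[-1,1]^2\times\{1\}$ and $[-1,1]^2\times\{-1\}$. We take $v$ injective, with one exception. A strip crossing $\Sigma$ between $Q_+$ and $Q_-$ is collapsed onto a vertical segment, and this segment pierces $v(Q_0)$ at the origin. From $Q_+$ up to the piercing the image lies above the plane $\{y_3=0\}$. Beyond the piercing it lies below this plane, and nothing else does.

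Widen the segment to a band of width $\tau/2$, and open a hole of radius $\tau$ in the middle square. From the hole, run a tube of radius $\tau$ down the band. Close it with a fixed sphere, also with a hole of radius $\tau$, which surrounds the rest of the lower part. Parametrize the tube conformally on an annulus, and the sphere by a fixed bi-Lipschitz chart composed with an inversion. The Dirichlet energy stays bounded as $\tau\to0$. After smoothing and interpolation we get maps in $\P$ that converge weakly to $v$. So $v\in\A$, and $\F(v)<+\infty$ by Theorem \ref{wrinkle}.

Now let $w_k\rightharpoonup v$ be continuous and injective. We claim that, along a subsequence, there are sets $A_k$ with
\begin{equation}\label{conc}
|A_k|\to0\quad\hbox{and}\quad\liminf_k\int_{A_k}|\nabla w_k|^2\geq2.
\end{equation}
Of injectivity we use only that $w_k(Q_0)$ misses the image of a compact connected set containing $Q_+$ and $Q_-$. So, by mollifying, we may assume that the $w_k$ are smooth. Shrink the squares slightly so that their sides lie on the lines of Lemma \ref{lines}. Join $Q_+$ to $Q_-$ by a path along such lines, which also crosses each of these two squares vertically.

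Let $H_k^\pm$ be the union of the horizontal sections of $Q_\pm$ on which $|w_k-v|<1/10$. Let $B_k$ be the part of $Q_0$ where the third component of $w_k$ is at least $1/2$ in absolute value. Then $|Q_\pm\setminus H_k^\pm|\to0$ and $|B_k|\to0$.

Take $x^\pm\in H_k^\pm$ and join them along their sections and the path. Prolong the image of this curve by the upward ray from $w_k(x^+)$ and the downward ray from $w_k(x^-)$. The resulting line links $w_k(\partial Q_0)$ once, so one of the two rays meets $w_k(B_k)$. Consequently, for one of the two signs, the horizontal projection of $w_k(H_k^\pm)$ lies in that of $w_k(B_k)$. By degree theory, the projection of $w_k(Q_\pm)$ covers $[-{1\over2},{1\over2}]^2$. The area formula gives \eqref{conc} with $A_k:=B_k\cup(Q_\pm\setminus H_k^\pm)$.

By \eqref{conc} the convergence is not strong. Removing sets of vanishing measure does not change the Young measure of $\nabla w_k$. So Theorem \ref{KP} gives $\liminf_k\int_{\Sigma\setminus A_k}\Q W_0(\nabla w_k)\geq\int_\Sigma\Q W_0(\nabla v)$. On $A_k$ we use $W_0\geq C_0|\cdot|^2$. Applying this to the slices of Sect.\ \ref{secA} completes the proof.\hfill$\square$

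\appendix

\section{Quoted theorems}

\begin{theorem}[\cite{AM1,AM2}]\label{AM}
Under \eqref{H1} and \eqref{H2}, $W_0$ is continuous, coercive, and finite exactly on the matrices of rank two. It satisfies $W_0(\xi)\leq c_\delta(1+|\xi|^p)$ when $|\xi_1\wedge\xi_2|\geq\delta$. The envelope $\Q W_0$ is continuous and has $p$-growth. Moreover $\Q W_0(\xi)$ is the infimum of $\int_YW_0(\xi+\nabla\phi)$ over the piecewise affine maps $\phi$ that vanish on $\partial Y$ and have finitely many gradient values.
\end{theorem}

\begin{theorem}[\cite{AN}]\label{AN}
Let $\sigma$ be a bounded, measurable, symmetric and uniformly elliptic matrix field on $Y$. Suppose that both components of $\phi\in W^{1,2}(Y;\RR^2)$ solve ${\rm div}(\sigma\nabla\,\cdot\,)=0$, and that the trace of $\phi$ is a homeomorphism of $\partial Y$ onto the boundary of a convex domain $D$. Then $\phi$ is a homeomorphism of $\overline Y$ onto $\overline D$.
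\end{theorem}

\begin{theorem}[\cite{Bi,Mo}]\label{Bing}
A continuous injective map of a closed disc into $\RR^3$ is a uniform limit of PL embeddings. A PL embedding of a disc into $\RR^3$ extends to a PL embedding of $S^2$.
\end{theorem}

\begin{theorem}[\cite{KP}]\label{KP}
Let $w_k\rightharpoonup v$ in $W^{1,p}$, and let $\nabla w_k$ generate the Young measure $\nu_x$. Then $f(\nabla v(x))\leq\int f\,d\nu_x$ a.e., for every quasiconvex $f\geq0$ with $p$-growth.
\end{theorem}

We also use Alexander's theorem that a PL sphere in $S^3$ bounds two PL balls, with its standard consequences (see \cite{Mo}). In particular a PL sphere has a PL bicollar. Two properly embedded discs with the same boundary in a ball differ by a homeomorphism fixing the boundary of the ball.

\section{The tube lemma}

We prove Lemma \ref{tube}. The counting arguments are of the kind introduced by Kneser \cite{Kn}, and the re-embedding is in the spirit of Fox \cite{Fo}. Lemma \ref{chamber} uses Stallings' folding of trees \cite{St}; a related extension theorem is due to Avvakumov \cite{Av}.

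We work in $S^3$, in the PL category. Extend $w$ to $S^2$, and set $F:=w(S^2)$ and $L:=w(G)$. The arcs $w(\alpha_k)$ are the {\em strands}. The images of the vertices of $G$ and the endpoints of the strands are the {\em markers}.

\subsection{Stacks}
A {\em stack of length $N$} is a compact three-dimensional submanifold $T\subset S^3$, possibly disconnected, with disjoint {\em walls} $W_0,\dots,W_N$ which cut it into consecutive {\em chambers} $C_1,\dots,C_N$. We require the following.
\begin{itemize}
\item[(S1)] $\partial C_i=W_{i-1}\cup(\mu\times[i-1,i])\cup W_i$, where $\mu$ is a finite union of circles. Each wall is a union of discs and spheres, with $\partial W_i=\mu\times\{i\}$. Each component of $T$ contains at most one component of $A:=\mu\times[0,N]$.
\item[(S2)] $L$ misses $A$, and $L\cap T$ lies in the interiors of the strands. Each strand crosses each wall an odd number of times, and its crossings with $W_i$ all precede those with $W_{i+1}$.
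\end{itemize}
The tube of Lemma \ref{tube}, with its horizontal sections, is a stack.

A stack and its chambers are bounded by spheres. So their components are simply connected, and are separated by every connected proper surface. The part of a strand between its last crossing of $W_0$ and its first crossing of $W_N$ lies in one component of $T$. Let $c(T)\leq K$ be the number of components obtained in this way. Let $X$ be the closure of $S^3\setminus T$.

\begin{definition}
The stack is {\em solvable} if there are an embedding $w':S^2\to S^3$ and an orientation-preserving embedding $H:X\to S^3$ with the following properties. Here $T'$ is the closure of $S^3\setminus H(X)$.
\begin{itemize}
\item[(R1)] $w'=H\circ w$ on $G\cap w^{-1}(X)$, and $w'$ maps the rest of $G$ into ${\rm int}\,T'$.
\item[(R2)] Two spheres of $\partial X$ bound the same component of $T$ if and only if their images bound the same component of $T'$.
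\item[(R3)] For some $s\in]0,N[$, a union $W$ of discs and spheres, with boundary $H(\mu\times\{s\})$, divides $T'$ into a lower part and an upper part. These meet $\partial T'$ in $H(W_0\cup(\mu\times[0,s]))$ and in the rest of $\partial T'$, respectively. The surface $W$ meets $w'(G)$ transversally in $K$ points, one on each $w'(\alpha_k)$.
\end{itemize}
\end{definition}

It is enough to show that the tube is solvable. Indeed, $X$ is then a ball, so $H$ extends to a homeomorphism of $S^3$ and we may take it to be the identity. Join the components of $W$ into a single disc, by thin tubes that miss $w'(G)$. A homeomorphism of $T$ fixing $\partial T$ makes this disc horizontal.

\subsection{Moves}
We use four operations on stacks.
\begin{itemize}
\item[(M1)] Move the stack by an ambient isotopy that fixes $L$.
\item[(M2)] Let $E\subset F$ be a disc with $\partial E\subset W_i$, which misses $A$ and the markers, and whose interior misses the walls. If $i=0$ or $i=N$, suppose also that $E$ misses $L$. Replace a collar of $\partial E$ in $W_i$ by two parallel copies of $E$, one on each side of $F$.
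\item[(M3)] Keep only some consecutive chambers.
\item[(M4)] Cut $T$ along a rectangle that misses $L$, has two sides vertical in $A$, and meets each wall in one arc.
\end{itemize}
These moves produce stacks. For (M2), note that crossings are only removed, in pairs on the same strand. For (M4), note that the rectangle separates its component of $T$. No move decreases $c(T)$.

\begin{lemma}\label{back}
If a move produces a solvable stack, then the original stack is solvable.
\end{lemma}
\begin{proof}
This is clear for (M1), and for (M2) on an interior wall. For (M3), for (M4), and for (M2) with $E\subset T$, the new exterior contains the old one, and we restrict $H$. The pieces given back to $T'$ join the lower or the upper part in the obvious way. For (M4) we also add to $W$ a band across the cut. This band joins two different components, by (R2). Property (R2) persists, because $T$ and $T'$ are glued together in the same pattern.

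There remains (M2) with $E\subset X$, say with $\partial E\subset W_0$. The old exterior is the new one together with a $1$-handle that misses $L$, and we must extend $H$ over this handle. By (R2) its two feet lie in the same component of $T'$, in the lower part. The dual graph of $W$ in this component is a tree. So the feet can be joined by an arc which misses $w'(G)$ and crosses each component of $W$ at most once.

Enlarge the lower part by a thin neighbourhood of each subarc that lies in the upper part. This joins distinct components of $W$ by tubes. So $W$ is still a union of discs and spheres, and it has the same intersection with $w'(G)$. The arc now lies in the lower part. Map the handle onto a thinner neighbourhood of it. Removing this neighbourhood disconnects nothing, so (R2) holds.
\end{proof}

\subsection{Regular chambers}
Suppose that $F\cap A$ consists of vertical segments. A chamber is {\em regular} if every component of $F$ in it is of one of two kinds. Either it is an annulus that misses $A$, or it is a rectangle bounded by two vertical segments and by one arc in each of the two walls.

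\begin{lemma}\label{chamber}
A stack with a regular chamber is solvable.
\end{lemma}
\begin{proof}
We take for $H$ the inclusion, and we re-embed $F$ inside the chamber. Consider a component of the chamber. If it meets only one of the two walls, assign it to the corresponding part. Otherwise, drill thin tubes to connect the components of its bottom wall in a tree, and do the same for its top wall. Assign these tubes to the lower and the upper part. What remains is a product $\Delta\times[0,1]$, where $\Delta$ is a disc or a sphere. The components of $F$ in it are the previous ones with some small holes.

Let $\mathcal T$ be the dual tree of these components. Those that meet the bottom form a subtree, and so do those that meet the top. The two subtrees cover $\mathcal T$, so they intersect in a nonempty subtree ${\mathcal T}'$. Its edges are the components that meet both ends.

Draw in $\Delta\times\{1/2\}$ a system of curves whose dual tree is ${\mathcal T}'$. To do so, copy the bottom arcs of the rectangles, and add nested circles for the remaining edges. On the boundary of each half of the product we now have closed curves labelled by edges of $\mathcal T$. The regions between them are labelled compatibly by vertices.

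In each half, cap all these curves by disjoint discs near the boundary. If $\Delta$ is a sphere, do this so that the two outer regions carry the same label. The dual tree of the discs then maps to $\mathcal T$. If this map is not injective, two surfaces adjacent to a common region have the same label. Join them by a thin tube in that region. The dual graph is again a tree that maps to $\mathcal T$, and it has one edge fewer. We end with one connected planar surface for each label that occurs.

Glue the two halves. Each old component is now replaced by a planar surface with the same boundary, which meets $\Delta\times\{1/2\}$ in at most one curve. The two surfaces have their sides labelled by the same vertices of $\mathcal T$, so they induce the same orientation on their common boundary. After the small holes are filled back in, the new annuli and rectangles can thus be parametrized with the old boundary values.

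Let $W$ be the union of the middle sections. It meets each new rectangle in an arc joining the vertical sides. It meets each annulus that joins the two walls in a core circle. It meets any other annulus in at most one circle, which bounds a disc in that annulus.

By (S2), each strand has exactly one subarc in the chamber that joins the two walls. In the preimage of a rectangle, or of an annulus joining the walls, there is a transverse arc, or a core circle, which crosses each such subarc once and misses the rest of $G$. Choose the parametrization so that this curve is mapped into $W$. In the other annuli, let the preimage of $W$ be a small circle that misses $G$. This gives $w'$.
\end{proof}

\subsection{Proof of Lemma \ref{tube}}
We prove, by descending induction on $c\leq K$, that there is $N_c$ such that every stack of length at least $N_c$ with $c(T)\geq c$ is solvable. The number $N_c$ depends only on $c$, $K$ and $G$. Put $N_{K+1}:=2$ and $n:=N_{c+1}+2$.

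Use (M1) to minimize the number $m$ of points in which a copy of $\mu$ meets $F$. Shrink $A$ to a thin collar of this copy, so that $F\cap A$ consists of $m$ vertical segments. Then apply (M2) as long as possible. This ends, since each move removes a closed curve from the intersection of $F$ with the walls. Three facts now hold.
\begin{itemize}
\item[(i)] If an arc of $F\cap W_i$ misses $L$, then both discs into which it cuts its component of $W_i$ meet $L$. Otherwise, sliding $\mu\times\{i\}$ across one of them would lower $m$.
\item[(ii)] No closed curve on a wall bounds a disc of $F$ that misses $L$ and $A$.
\item[(iii)] No closed curve on an interior wall $W_i$ bounds a disc of $F$ that misses $A$ and the markers. Indeed, such a disc meets $L$ in subarcs of strands with both ends on $W_i$, and these cross no other wall. So (M2) would apply to an innermost curve in it.
\end{itemize}

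{\em Case 1: $m>4(Kn+1)$.} Collapse the vertical segments to points. The wall arcs then form a graph without loops on the sphere $F$, with $m$ vertices. At each vertex the edges appear in the order of their levels. By Euler's formula, fewer than $6m$ corners belong to faces that are not bigons. If $N_c\geq12n$, some block of $n$ consecutive chambers contains fewer than $m/2$ of these corners. In this block the bigons assemble into more than $m/4$ disjoint rectangles of $F$. Each is bounded by two vertical segments and by two arcs on the extreme walls of the block.

Fix an interior wall of the block. The part of a strand between its first and last crossings of this wall meets no other wall, and so it lies in at most one of the rectangles. Hence at most $Kn$ rectangles contain a crossing of $L$ with an interior wall of the block. Take two others, and shorten them by one chamber at each end. Their boundaries miss $L$. As $L$ is connected, one of them misses $L$ altogether.

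By (ii) this rectangle contains no closed curve of a wall. So we can apply (M3), and then (M4) along it. The new stack has length $N_{c+1}$. By (i), applied to an interior wall, strands pass on both sides of the cut, so $c(T)$ increases. This is impossible if $c(T)=K$. Otherwise we conclude by induction and Lemma \ref{back}.

{\em Case 2: $m\leq4(Kn+1)$.} Collapse the vertical segments again, and cut $F$ along all the arcs and closed curves on the interior walls. Let $M$ be the set of markers. Give each resulting region $R$ the index
$$
\chi(R\setminus M)-\tfrac12\,(\hbox{number of corners of }R).
$$
The indices add up to $2-m-\#M$. None is positive, by (iii) and because there are no loops. A region of index zero is a bigon, an annulus without corners, or a disc with one marker. The other regions have index at most $-1/2$.

So all but $3(m+\#M)$ regions are bigons or annuli without corners. If $N_c$ is large enough, one of the chambers $C_2,\dots,C_{N-1}$ is therefore regular. Lemmas \ref{chamber} and \ref{back} complete the induction, and we take $N=N_1$.\hfill$\square$

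\end{document}
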